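# A short proof of Stein's quiver presentations for order-related monoids of partial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein found quiver presentations for the algebras of the monoid of order-preserving partial functions, the monoid of order-decreasing partial functions, and the partial Catalan monoid. We prove all three by a single induction. The proof compares two factorizations of a map through their first arrows only, and it replaces the rewriting of long paths by a pointwise divisibility test. The same test shows that none of Stein's relations is redundant.

## 1. Introduction

Let $K$ be a field, $[n]=\{1,\dots,n\}$ and $[0]=\varnothing$. A partial function $f$ on $[n]$ is *order-preserving* if $x\le y$ implies $f(x)\le f(y)$ on its domain. It is *order-decreasing* if $f(x)\le x$ on its domain. These functions form monoids $\mathcal{PO}_n$ and $\mathcal{PF}_n$, whose intersection $\mathcal{PC}_n$ is the partial Catalan monoid.

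**Previous work.** The main theorem of Stein [7], stated below as Theorem 1, gives explicit quiver presentations of the three monoid algebras. His proof passes to categories of surjections by an isomorphism from [6]. It obtains the quivers from the radical of a category algebra and from the classification of irreducible morphisms in [6]. The relations are then treated separately for each monoid.

- For $\mathcal{PO}_n$, the category is identified with the opposite of a truncated semi-simplicial category, whose presentation is quoted [7, §4.1].
- For $\mathcal{PC}_n$, one induction rewrites an arbitrary path so that it begins by moving a prescribed point. A second induction compares two such paths [7, §4.2].
- For $\mathcal{PF}_n$ there are two further inductions. The first contains another iteration, which extracts a chain of arrows of arbitrary length and commutes an arrow back across it [7, §4.3].

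I know of no other proof of the theorem. Among later results, Stein [8] finds the quivers of wreath products with $\mathcal{PO}_n$. Steinberg [10] proves that algebras of finite $\mathscr R$-trivial monoids admit quiver presentations over $\mathbb Z$. This applies to the opposites of $\mathcal{PF}_n$ and $\mathcal{PC}_n$, but as regards the relations it is an existence theorem.

**What is new.**

1. We prove Theorem 1, with exactly Stein's generators and relations, by one induction common to all three monoids. There is no rewriting lemma. Its place is taken by Lemma 2, which concerns only two arrows and one relation. In the hardest case, $\mathcal{PF}_n$, the relation is chosen by comparing the images of two points, and $\mathcal{PC}_n$ is a subcase of the same argument. We need no radical computation, no classification of irreducible morphisms and no simplicial presentation.
2. We show that the three lists of relations are minimal (Theorem 2). This is not proved in [7], and it is not needed for Theorem 1.

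**Credit.** Induction on first letters is familiar from the usual proof of the Matsumoto–Tits theorem [4] and from Garside theory [3]. The use of the least moved point comes from [7]. The isomorphism reproved in §3.3 is Stein's [6], following the Möbius-function method of Solomon [5] and Steinberg [9]. Stein's paper also computes blocks, Cartan matrices and Loewy lengths. Those results are independent of the presentations, and we do not revisit them.

## 2. The presentations

Intervals are intervals of integers. Maps and paths compose from right to left, so the *first* arrow of a path is the rightmost one.

In each quiver below, the vertices are sets and the arrows are surjections. The *value* of a path is the composite map. Every arrow decreases the sum of the elements of the set, so the quivers are acyclic. The two sides of each relation will have the same value, called the value of the relation.

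### The quiver $Q_O$

The vertices are $[0],\dots,[n]$. For $1\le i\le m<n$ there is an arrow $\sigma_i:[m+1]\to[m]$, the order-preserving surjection identifying $i$ with $i+1$. The set $R_O$ consists of the relations

$$\sigma_i\sigma_j=\sigma_{j-1}\sigma_i\qquad\text{starting at }[m+1],\quad 1\le i<j\le m<n. \tag{PO}$$

Both sides are the order-preserving surjection whose kernel is generated by $i\sim i+1$ and $j\sim j+1$.

### The quiver $Q_F$

The vertices are the subsets $A\subseteq[n]$. Whenever $1\le i<j$ and $(i,j]\subseteq A$, there is an arrow

$$d_{ij}:A\to (A\setminus\{j\})\cup\{i\}$$

sending $j$ to $i$ and fixing the other points. For each $A$ and each pair of arrows $d_{ij},d_{st}$ starting at $A$ with $j<t$, the set $R_F$ contains the following relations, all starting at $A$.

| Name | Condition | Relation | Image of $(j,t)$ |
|---|---|---|---|
| PF1 | $s>j$ | $d_{ij}d_{st}=d_{st}d_{ij}$ | $(i,s)$ |
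| PF2 | $s=j$ | $d_{ij}d_{jt}=d_{ij}d_{jt}d_{ij}$ | $(i,i)$ |
| PF3–4 | $s<j$ | $d_{ij}d_{st}=d_{sj}d_{jt}d_{ij}$ | $(i,s)$ |
| PF5 | $s=i\notin A$ | $d_{rj}d_{it}=d_{ij}d_{jt}d_{ri}d_{ij}$ | $(r,i)$ |
| PF6 | $s=i\notin A$ | $d_{ij}d_{ri}d_{it}=d_{rj}d_{jt}d_{ij}$ | $(i,r)$ |

In the last two rows there is one relation for each $r$ with $1\le r<i$ and $(r,i-1]\subseteq A$. In every row, the left side has first arrow $d_{st}$ and the right side has first arrow $d_{ij}$.

These words are indeed paths. In PF1 the intervals $(i,j]$ and $(s,t]$ are disjoint, and each arrow removes a point only from its own interval. In the other rows $(i,t]\subseteq A$, and three observations cover every step:

- an arrow moving $t$ removes only $t$;
- $d_{jt}d_{ij}$ removes $j$ and restores it, ending at $(A\setminus\{t\})\cup\{i\}$;
- $d_{ri}$ is used just after $i$ has been added, and changes nothing above $i$.

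Following $j$ and $t$ along either side gives the last column. All other points of $A$ stay fixed.

This is Stein's list, reindexed. His PF3 and PF4 are the subcases $i<s<j$ (where $s\in A$ automatically) and $s\le i$ of the third row. In his PF5, rename $i,s$ as $r,i$. In his PF6, rename $s$ as $r$. His side conditions, together with the existence of the arrows written, then become the conditions above.

### The quiver $Q_C$

This is the subquiver of $Q_F$ with all the vertices and only the arrows $c_j=d_{j-1,j}$. The set $R_C$ consists of the corresponding instances of PF1 and PF2. Explicitly, for $j,t\in A$ with $2\le j<t$, they are

$$c_jc_t=c_tc_j\quad(t>j+1),\qquad c_jc_t=c_jc_tc_j\quad(t=j+1).$$

### Statement

Write $\langle R\rangle$ for the ideal of the path algebra $KQ$ generated by the differences of the two sides of the relations in $R$.

**Theorem 1 (Stein).** *For every field $K$ and every $n$,*

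$$K\mathcal{PF}_n\cong KQ_F/\langle R_F\rangle,\qquad K\mathcal{PC}_n\cong KQ_C/\langle R_C\rangle,$$

*and $K\mathcal{PO}_n$ is Morita equivalent to $KQ_O/\langle R_O\rangle$. The three ideals are admissible, so these are quiver presentations, and $Q_F,Q_C,Q_O$ are the ordinary quivers of the algebras.*

## 3. Proof of Theorem 1

We use three categories:

- $\mathcal O$ has objects $[0],\dots,[n]$ and the order-preserving surjections as morphisms;
- $\mathcal F$ has as objects the subsets of $[n]$ and the order-decreasing surjections as morphisms;
- $\mathcal C$ is the subcategory of $\mathcal F$ consisting of the order-preserving morphisms.

Paths in $Q_O,Q_F,Q_C$ take their values in $\mathcal O,\mathcal F,\mathcal C$, respectively.

### 3.1. Divisibility

Let $f,g$ be morphisms with the same domain $A$ in one of these categories. Say that $g$ *divides* $f$ if $f=hg$ for a morphism $h$ of that category. Since $g$ is onto, $h$ is unique.

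**Lemma 1.** *Consider the conditions*

- (a) *$g(x)=g(y)$ implies $f(x)=f(y)$, for all $x,y\in A$;*
- (b) *$f(x)\le g(x)$ for all $x\in A$.*

*In $\mathcal O$, $g$ divides $f$ if and only if* (a) *holds. In $\mathcal F$ and $\mathcal C$, $g$ divides $f$ if and only if* (a) *and* (b) *hold.*

*Proof.* Condition (a) says that $h(g(x))=f(x)$ defines a map $h$, which is then onto. Condition (b) says that $h$ is order-decreasing. If $f$ and $g$ preserve order then so does $h$, because $g(x)<g(y)$ forces $x<y$. ∎

**Lemma 2.** *In each of the three categories, every non-identity morphism $f$ is divisible by an arrow $a$ with the following property. For every other arrow $b$ dividing $f$, one of the listed relations has the form $ub=va$ and has value dividing $f$.*

*Proof.* In $\mathcal O$, the arrow $\sigma_i$ divides $f$ exactly when $f(i)=f(i+1)$. Such an $i$ exists because $f$ is not injective. Take $a=\sigma_i$ with $i$ least. If another arrow $\sigma_j$ divides $f$, then so does the value of (PO), by Lemma 1.

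Now work in $\mathcal F$ or $\mathcal C$, and let $A$ be the domain of $f$. Say that $y\in[n]$ *suits* $x\in A$ if

$$f(x)\le y,\qquad\text{and either } y\notin A \text{ or } f(y)=f(x).$$

By Lemma 1, an arrow $d_{st}$ starting at $A$ divides $f$ exactly when $s$ suits $t$. Lemma 1 also gives:

**(1)** *A morphism with domain $A$ that sends $(j,t)$ to $(y,z)$ and fixes all other points divides $f$, provided that $y$ suits $j$, $z$ suits $t$, and either $y\ne z$ or $f(j)=f(t)$.*

From now on let $j$ be the least point moved by $f$.

**(2)** *If $x\in A$ and $f(x)<p\le j$, then exactly one $r<p$ suits $x$ and satisfies $(r,p-1]\subseteq A$.*

To see this, take the largest $r<p$ that equals $f(x)$ or lies outside $A$. Then $f(x)\le r$ and $(r,p-1]\subseteq A$. If $r\in A$, then $f(r)=r=f(x)$, since $r<j$. So $r$ suits $x$. If two numbers $r<r'$ both qualified, then $r'\in A$ and $f(x)=f(r')=r'>r$, a contradiction.

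By (2) with $x=p=j$, exactly one arrow $a=d_{ij}$ of $Q_F$ moves $j$ and divides $f$. If $f$ preserves order, then either $j-1\notin A$ or $j-1=f(j-1)\le f(j)<j$. In both cases $i=j-1$, so $a$ lies in $Q_C$.

Let $b=d_{st}$ be another arrow dividing $f$. Then $f(t)\le s<t$, so $t\ge j$, and $t\neq j$ by the uniqueness of $a$. We know that $i$ suits $j$ and $s$ suits $t$. Choose the relation as follows.

- **Suppose $s=j$.** Then $f(t)=f(j)$, so $i$ also suits $t$. Take PF2.
- **Suppose $s=i$ and $f(j)\ne f(t)$.** Then $i\notin A$, since otherwise $f(j)=f(i)=f(t)$. Let $x$ be whichever of $j,t$ has the smaller image. Then $f(x)<i$, so (2) with $p=i$ gives an $r<i$ that suits $x$ and has $(r,i-1]\subseteq A$. Take PF5 if $x=j$, and PF6 if $x=t$.
- **Otherwise** $s\neq j$, and either $s\ne i$ or $f(j)=f(t)$. Take PF1 if $s>j$, and PF3–4 if $s<j$.

In each case, (1) and the last column of the table show that the value of the relation divides $f$. In $\mathcal C$ we have $s=t-1\ge j$, so only PF1 and PF2 are used, and these instances belong to $R_C$. ∎

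### 3.2. The induction

Call two paths *equivalent* if one can be turned into the other by repeatedly replacing one side of a listed relation by the other side.

**Proposition.** *In each of the three categories, every morphism $f$ is the value of a path, and any two paths with value $f$ are equivalent.*

*Proof.* We use induction on the sum of the elements of the domain of $f$. If $f$ is an identity, then only the empty path has value $f$, by acyclicity. Suppose $f$ is not an identity.

For each arrow $b$ dividing $f$, let $P_b$ be the set of paths with value $f$ and first arrow $b$. Every path with value $f$ lies in one of these sets. Write $f=f'b$. Since $f'$ is unique, $P_b$ consists of the paths $pb$ where $p$ has value $f'$. By induction, $P_b$ is nonempty and its members are equivalent.

Take $a$ as in Lemma 2. Then $P_a\ne\varnothing$, so $f$ is the value of a path. For $b\ne a$, the lemma gives a relation $ub=va$ with value $g$ and a factorization $f=hg$. By induction, $h$ is the value of a path $w$. The paths

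$$wub\in P_b\qquad\text{and}\qquad wva\in P_a$$

are equivalent. Hence every path with value $f$ is equivalent to the members of $P_a$. ∎

### 3.3. Passing to algebras

The algebra $K\mathcal E$ of a finite category $\mathcal E$ has the morphisms as a basis. The product of two morphisms is their composite if it is defined, and zero otherwise.

In each of our three cases, taking values defines an algebra homomorphism $KQ\to K\mathcal E$. By the Proposition it maps the basis of paths onto the basis of morphisms. Its kernel is therefore spanned by the differences of paths with equal values. By the Proposition again, this kernel is $\langle R\rangle$. Thus

$$KQ/\langle R\rangle\cong K\mathcal E.$$

The quiver is finite and acyclic, and both sides of every relation have length at least two. So $\langle R\rangle$ is admissible, and $Q$ is the ordinary quiver of the quotient [1, Chapter II].

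Now let $M$ be one of the three monoids. Let $\mathcal E(M)$ be the category on the subsets of $[n]$ with one morphism $[f]:\operatorname{dom}f\to\operatorname{im}f$ for each $f\in M$. Since $M$ is closed under restriction, we can define a linear map

$$\varphi:KM\to K\mathcal E(M),\qquad \varphi(f)=\sum_{X\subseteq\operatorname{dom}f}[f|_X].$$

It is unitriangular with respect to restriction, hence bijective. In $\varphi(g)\varphi(f)$, the term $[g|_Y][f|_X]$ vanishes unless $Y=f(X)$, and then it equals $[(gf)|_X]$. The sets $X$ that occur are exactly the subsets of $\operatorname{dom}(gf)$. So $\varphi(g)\varphi(f)=\varphi(gf)$, and $\varphi$ is an isomorphism.

Since $\mathcal E(\mathcal{PF}_n)=\mathcal F$ and $\mathcal E(\mathcal{PC}_n)=\mathcal C$, this proves the two isomorphisms in Theorem 1.

Finally, put $\Lambda=K\mathcal E(\mathcal{PO}_n)$, and let $e\in\Lambda$ be the sum of the identities of $[0],\dots,[n]$. Then $e\Lambda e=K\mathcal O$. Every subset of $[n]$ is order-isomorphic to some $[m]$, so $\Lambda e\Lambda=\Lambda$. By Morita's theorem, an idempotent with this property makes $\Lambda$ and $e\Lambda e$ Morita equivalent. Theorem 1 is proved. ∎

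## 4. No relation is redundant

**Theorem 2.** *In each of $R_O$, $R_F$ and $R_C$, no relation lies in the ideal generated by the others.*

*Proof.* Fix a relation $ub=va$, written as in §2, and let $f$ be its value.

*Claim. No other relation has both a side with first arrow $b$ and a value $g$ dividing $f$.*

For (PO), the only arrows dividing $f$ are $\sigma_i$ and $\sigma_j$, and they determine the relation.

In the other two cases, suppose such a relation exists. Since $f\le g$ pointwise, the two points moved by $g$ are the points $j<t$ moved by $f$. Its left side therefore has first arrow $b$. The first arrow of its right side moves $j$ and divides $f$, so it is $a$, by (2).

The two relations thus come from the same pair of arrows. By the table, $s=i\notin A$, and $f,g$ send $(j,t)$ to distinct pairs of the forms $(i,i)$, $(r,i)$, $(i,r)$. As $f\le g$, there are two possibilities.

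- The pair for $g$ is $(i,i)$. Then $g$ identifies $j$ with $t$, and $f$ does not.
- The pairs for $f,g$ are $(r,i),(r',i)$ or $(i,r),(i,r')$, with $r<r'<i$. Then $r'\in A$, and $g$ identifies $r'$ with $j$ or $t$, while $f$ does not.

Both contradict Lemma 1, which proves the claim.

Let $\lambda:KQ\to K$ be the linear map that equals $1$ on paths with value $f$ and first arrow $b$, and $0$ on all other paths. Then $\lambda(ub-va)=1$.

The ideal generated by the other relations is spanned by differences of paths $wpz-wqz$, where $p=q$ is one of those relations. The two paths have the same value. If $z$ is nonempty, they also have the same first arrow. If $z$ is empty, $\lambda$ vanishes on both, by the claim. So $\lambda$ vanishes on this ideal, which therefore does not contain $ub-va$. ∎

For an admissible ideal of an acyclic quiver, Bongartz [2] showed that a minimal system of relations has exactly $\dim\operatorname{Ext}^2(S_A,S_B)$ members from $A$ to $B$, where $S_A$ is the simple module at $A$. By Theorem 2, these dimensions can be read from the lists in §2, over every field.
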